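\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\bf C}}
\newcommand{\cO}{{\cal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\db}{\bar\partial}
\begin{document}
\begin{center}
{\bf Murphy's Law for Maps from a General Riemann Surface\\ to a Grassmannian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\bf 0. Introduction.}
The Gromov invariants of the Grassmannian $G=G(r,k)$ are meant to count maps of degree $d$ from a fixed Riemann surface $C$ of genus $g$ to $G$, subject to Schubert conditions at fixed points of $C$. The maps are parametrized by a scheme $Mor_d(C,G)$ of expected dimension
$$N=kd-r(k-r)(g-1).$$
For large $d$ this scheme is irreducible, generically reduced and $N$-dimensional (\cite{BDW}, see also \cite{PR}). Bertram \cite{B} deduced that general Schubert conditions of total codimension $N$ then cut out finitely many points of its smooth locus. For special Schubert conditions their number is given by the formula of Vafa and Intriligator (\cite{B}, \cite{ST}, \cite{MO}). Virtual classes extend the formula to every degree, but they do not tell us what the maps of low degree are like.

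One would hope for a good answer at least when $C$ has general moduli. For $r=1$ there is one. By the Gieseker--Petri theorem \cite{G}, the space of maps is locally, up to a smooth factor, the scheme of pairs of matrices with product zero. In higher rank, components of excess dimension have long been known (\cite{BF}, \cite{Mu}), and singularities have been described when suitable Petri maps are injective \cite{CT}. To the author's knowledge it has not been known how bad the singularities can be on a general curve, or even whether there can be a non-reduced component (compare \cite[Question 2.5]{N}).

We will prove that they are as bad as possible. {\it If $C$ is a general curve of genus $g\ge 10^6$, then every singularity defined over ${\bf Q}$ occurs, up to a smooth factor, on some $Mor_d(C,G(r,k))$} (Theorem 4.1). The same holds for the quot schemes of trivial bundles on $C$, and for the Brill--Noether schemes of simple vector bundles on $C$. Moving the Schubert conditions into general position does not help: {\it every such singularity occurs on the solution scheme of a general Schubert problem of expected dimension zero} (Theorem 4.3).

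Statements of this kind are called Murphy's law, after Vakil \cite{V}. He proved it for maps from smooth curves to projective spaces, but there the curve is built from the singularity and is allowed to vary in moduli. Here a single general curve serves for all singularities, and only $r,k,d$ vary. Our bundles are simple but not semistable, so the corresponding question for stable bundles remains open. No effort has been made to optimize the bound on the genus.

The maps come from extensions of several copies of a special line bundle $L$ by several copies of its Serre dual. The coboundary of such an extension is a symmetric block matrix, and a factorization of this matrix is a graded module over a polynomial ring. This brings in the Hilbert scheme of ${\bf P}^4$, where Vakil's theorem applies (\S1). The difficulty is that the bundle has a great many deformations which destroy the extension. We show in \S2 that all of them lose sections, and that this can be detected using only equations which are redundant on the family of extensions. That gives an exact comparison of scheme structures. It rests on the injectivity of a Gaussian pairing, which we check on a nodal curve in \S3.

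Several ingredients have precedents. Extensions of one line bundle by its Serre dual are a standard source of rank two bundles with many sections (\cite{BF}, \cite{Mu}, \cite{CGZ}). The passage from sheaves to truncated modules follows \cite{AK} and \cite{BCHR}. Graded truncations were used to transport Murphy's law by Erman \cite{E} and Jelisiejew \cite{J}, and the plan of ruling out unwanted deformations by a first-order calculation is in the spirit of \cite{J}. The degeneration is of the type used by Sernesi \cite{Se}.

\bigskip

\noindent{\bf 1. Modules over a Polynomial Ring.}
We work over $\C$. Two germs of schemes have the same {\it type} if their complete local rings become isomorphic after adjoining power series variables. A {\it singularity defined over} ${\bf Q}$ is the germ, at an algebraic point, of the complexification of a scheme of finite type over ${\bf Q}$. The letter $\fm$ denotes the maximal ideal of whichever local ring is under discussion.

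\noindent{\bf Theorem 1.1} (Vakil, \cite[Theorem 1.1]{V}){\bf :} Every singularity defined over ${\bf Q}$ has the type of the Hilbert scheme of ${\bf P}^4$ at some surface $Z$.

Fix such a $Z$, with ideal sheaf $F$. Write ${\bf P}^4={\rm Proj}\,S$, where $S=\Sym\,V_0$ and $\dim V_0=5$. Put $M_j=H^0(F(n+j))$ and $m_j=\dim M_j$. We take $n$ so large that $F$ is $(n-1)$-regular and
$$m_0<m_2<2m_0.$$
The $S$-module $M=\bigoplus_{j\ge0}M_j$ then has a linear free resolution \cite{EG}.

Let $V=V_0\oplus V_1$ be any larger vector space, and let $V_1$ act on $M$ by zero. Multiplication by $s\in V$ gives maps $\alpha_s:M_0\to M_1$ and $\beta_s:M_1\to M_2$. These assemble into a surjection $\alpha:V\otimes M_0\to M_1$ and an injection $\beta:M_1\to V^*\otimes M_2$. Their composition is an element
$$D\in{\cal S}:=\Sym^2V^*\otimes\Hom(M_0,M_2).$$
We view elements of $\cal S$ as bilinear forms on $(V\otimes M_0)\times(V\otimes M_2^*)$. Then $D$ has rank $m_1$, and its two kernels satisfy
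$$A\supset V_1\otimes M_0,\qquad B\supset V_1\otimes M_2^*.$$

Let $\Sigma_0\subset\cal S$ be the scheme of forms of rank at most $m_1$. Choose complements $Q$ and $Q'$ to $A$ and $B$. A form $D'$ near $D$ is nondegenerate on $Q\times Q'$, so it has a Schur complement $\Theta(D')\in A^*\otimes B^*$. The functions $\Theta_\kappa=\langle\Theta,\kappa\rangle$, for $\kappa\in A\otimes B$, generate the ideal $\fs$ of $\Sigma_0$ at $D$.

\noindent{\bf Proposition 1.2:} (a) The germ of $\Sigma_0$ at $D$ has the type of the Hilbert scheme at $Z$.

(b) If $\kappa\in\wedge^2V_1\otimes M_0\otimes M_2^*\subset A\otimes B$, then $\Theta_\kappa\in\fm\fs$.

{\bf Proof:} Let $\alpha$ and $\beta$ vary near their given values, which we call the base point, and put $[s,t]=\beta_s\alpha_t-\beta_t\alpha_s$. Let $\cal R$ be the germ defined by the ideal $\fr$ of all entries of the $[s,t]$. Let ${\cal R}_0$ be the analogous germ with $V_0$ in place of $V$. A map of constant rank factors uniquely through its image, so $(\alpha,\beta)\mapsto\beta\alpha$ is a smooth map ${\cal R}\to\Sigma_0$, with fibers open in $GL(M_1)$.

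{\bf Step 1:} ${\cal R}_0$ has the type of the Hilbert scheme at $Z$.

Let $\cal H$ parametrize ideal sheaves $F'$ near $F$, together with bases of the spaces $H^0(F'(n+j))$ for $j=0,1,2$. It is smooth over the Hilbert scheme. We show that ${\cal H}\to{\cal R}_0$ is smooth as well.

Given a point $(\alpha,\beta)$ of ${\cal R}_0$ over a local Artin ring $R$, let $M_R$ be the graded $S\otimes R$-module with generators $M_0\otimes R$ and linear relations $\ker\alpha$. It reduces to $M$. Its degree two part maps onto $M_2\otimes R$, isomorphically modulo $\fm$, and is therefore free. Now ${\rm Tor}_1^R(M_R,\C)$ is a quotient of the module of syzygies among the linear relations of $M$. So it is generated in degree two, where it vanishes. Thus $M_R$ is flat. Its associated sheaf, twisted by $-n$, is a flat deformation $F_R$ of $F$, and $(M_R)_j=H^0(F_R(n+j))$ by base change.

The determinant of $F_R$ is a deformation of $\cO_{{\bf P}^4}$, hence trivial. This trivializes $F_R$ away from $Z$. Since $Z$ has codimension two, the trivialization extends to a map $F_R\to\cO$, which is unique up to a unit of $R$. It is injective modulo $\fm$, so it makes $F_R$ the ideal sheaf of a flat deformation of $Z$.

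Finally, suppose that over a quotient of $R$ the point $(\alpha,\beta)$ comes from a given point of $\cal H$. Over that quotient, $M_R$ maps to the flat module of sections of the given ideal sheaf, isomorphically modulo $\fm$ and hence isomorphically. So we have lifted the given point of $\cal H$.

{\bf Step 2:} ${\cal R}\cong{\cal R}_0\times\Hom(V_1,V_0)$, and the entries of $[s,t]$ lie in $\fm\fr$ for $s,t\in V_1$.

Consider the linear map
$$\Phi:\Hom(M_0,M_1)\oplus\Hom(M_1,M_2)\to V_0^*\otimes\Hom(M_0,M_2)$$
given by $\Phi(\phi,\psi)_v=\beta_v\phi-\psi\alpha_v$ for $v\in V_0$. Since $M$ has a linear presentation, an element of the kernel at the base point is a homomorphism $M\to M(1)$. This is multiplication by a linear form, because $\Hom(F,F(1))=V_0$. So the kernel consists of the pairs $(\alpha_v,\beta_v)$ with $v\in V_0$. Fix a complement to it. Near the base point we can write uniquely, for $s\in V_1$,
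$$(\alpha_s,\beta_s)=(\alpha_{\lambda(s)},\beta_{\lambda(s)})+(\phi_s,\psi_s),$$
with $\lambda(s)\in V_0$ and $(\phi_s,\psi_s)$ in the complement. We use $\lambda,\phi,\psi$ as coordinates in place of these $(\alpha_s,\beta_s)$. They vanish at the base point.

For $v\in V_0$ we have $[v,s]=[v,\lambda(s)]+\Phi(\phi_s,\psi_s)_v$. As $\Phi$ is split injective on the complement, the entries of $\phi$ and $\psi$ lie in $\fr$. For $s,t\in V_1$, each entry of $[s,t]-[\lambda(s),\lambda(t)]$ lies in $\fm\cdot(\phi,\psi)$. Hence $\fr$ is generated by $\phi$, $\psi$ and the equations of ${\cal R}_0$, and both assertions follow. This proves (a).

{\bf Step 3:} Identify $Q$ with $M_1$. For $D'$ near $D$, let $\alpha(D'):V\otimes M_0\to Q$ be the projection along the $D'$-orthogonal of $Q'$, and let $\beta(D')$ be the restriction of $D'$ to $Q$. Then $\Theta=D'-\beta\alpha$ on $A\times B$. The map $D'\mapsto(\alpha,\beta)$ takes $D$ to the base point and $\Sigma_0$ into $\cal R$, so it pulls $\fm\fr$ back into $\fm\fs$. Since $D'$ is symmetric, the element $\kappa=(s\wedge t)\otimes m\otimes m'$ has $\Theta_\kappa=m'([s,t]m)$. Now (b) follows from Step 2.

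\bigskip

\noindent{\bf 2. From Modules to Vector Bundles.}
Let $L$ be a line bundle on $C$, let $K$ be the canonical bundle, and put
$$L'=KL^{-1},\quad V=H^0(L),\quad V'=H^0(L'),\quad a=\dim V,\quad b=\dim V'.$$
We assume $b>a\ge7$. Let $V_1\subset V$ be a subspace of codimension five. Using Serre duality, define
$$T=(V\cdot V')^\perp\ \subset\ T_1=(V_1\cdot V')^\perp\ \subset\ H^1(\cO_C),$$
$$X=(V\cdot V)^\perp\ \subset\ X_1=(V_1\cdot V)^\perp\ \subset\ H^0(L^2)^*=H^1(L'L^{-1}).$$

A class $\xi\in T_1$ is a first-order deformation of $L$ to which every $s\in V_1$ extends, say as $s+\epsilon\dot s$. For $s,t\in V_1$, the expression $s\dot t-t\dot s$ is a global section of $L^2$, well defined modulo $V_1\cdot V$. So there is a pairing
$$\Psi:T_1\otimes X_1\to\wedge^2V_1^*,\qquad\Psi(\xi\otimes x)(s\wedge t)=\langle x,\,s\dot t-t\dot s\rangle.$$
These definitions make sense on a nodal curve too.

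\noindent{\bf Definition:} The triple $(C,L,V_1)$ is {\it good} if:

(1) The Petri map $V\otimes V'\to H^0(K)$ is injective.

(2) $\Sym^2V\to H^0(L^2)$ is injective.

(3) There are linearly independent $x_1,x_2,x_3\in X$ such that $\Psi$ is injective on $T_1\otimes\langle x_1,x_2,x_3\rangle$.

(4) $\Sym^2V'\to H^0(L'^2)$ is surjective.

(5) $V_1$ generates $L$, and $V'$ generates $L'$.

For a vector bundle $E$ on $C$, let $U$ be the smooth base of its Kuranishi family, with tangent space $H^1(\End\,E)$. The cohomology of the family is computed by a map
$$\Delta:H^0(E)\otimes\cO_U\to H^1(E)\otimes\cO_U$$
which vanishes at the origin, and whose derivative there is the cup product. The zero scheme ${\cal B}(E)$ of $\Delta$ is the germ at $E$ of the Brill--Noether scheme of bundles with at least $h^0(E)$ sections. Its equations are the functions $f_\kappa=\langle\Delta,\kappa\rangle$, for $\kappa\in H^0(E)\otimes H^0(K\otimes E^*)$.

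\noindent{\bf Theorem 2.1:} Suppose $(C,L,V_1)$ is good, and let $Z$ and $M$ be as in \S1. Then there is an extension
$$0\to L'\otimes M_2\to E\to L\otimes M_0\to0$$
such that $E$ is simple and globally generated, and ${\cal B}(E)$ has the type of the Hilbert scheme at $Z$.

We will compare ${\cal B}(E)$ with a family of extensions by means of the following criterion.

\noindent{\bf Lemma 2.2:} Let $\iota:P\to U$ be a map of smooth germs. Let ${\cal B}\subset U$ be defined by functions $f_\kappa\in\fm$ depending linearly on $\kappa$, and let $\Sigma=\iota^{-1}({\cal B})$ have ideal $\fs$. Call $\kappa$ {\it redundant} if $f_\kappa\circ\iota\in\fm\fs$. Suppose that every tangent vector to $U$ which is killed by $df_\kappa$ for all redundant $\kappa$ lies in the image of $d\iota$. Then $\Sigma\to\cal B$ is smooth.

{\bf Proof:} Extend $\iota$ to a submersion $P\times\C^c\to U$, where $c$ is the codimension of the image of $d\iota$. Let $y=(y_1,\dots,y_c)$ be the new coordinates, and let $\mathfrak b$ be the pullback of the ideal of $\cal B$. If $\kappa$ is redundant, then the pullback of $f_\kappa$ is congruent modulo $\fm\mathfrak b$ to an element of ${\mathfrak b}\cap(y)$, and this element has the same differential. By hypothesis these differentials span $\langle dy_1,\dots,dy_c\rangle$. Hence $(y)\subset{\mathfrak b}+\fm(y)$, and $(y)\subset\mathfrak b$ by Nakayama's lemma. So $\Sigma\times\{0\}$ is the full inverse image of $\cal B$ under a submersion.

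{\bf Proof of Theorem 2.1:} Choose a splitting $V=V_0\oplus V_1$, and use the notation of \S1.

{\bf Step 1:} The choice of extension.

First we find $\phi_1,\phi_2,\phi_3\in\Hom(M_0,M_2)$ such that the only solutions $(g_0,g_2)\in\End\,M_0\oplus\End\,M_2$ of the equations $\phi_ig_0=g_2\phi_i$ are the scalars. Take $\phi_1$ injective, $\phi_2=\phi_1h$ with $h$ diagonal with distinct eigenvalues, and $\phi_3$ general. Then $g_0$ must be diagonal. It must also preserve the kernel of $\phi_3:M_0\to M_2/\phi_1M_0$, which is a general proper nonzero subspace. So $g_0$ is a scalar. The images of $\phi_1$ and $\phi_3$ span $M_2$, so $g_2$ is the same scalar.

Put $x=\sum x_i\otimes\phi_i$. For $e\in X_1\otimes\Hom(M_0,M_2)$, consider two open conditions.

(E1) If $\xi_j\in T_1\otimes\End\,M_j$ for $j=0,2$, and $\Psi(e\xi_0-\xi_2e)=0$ in $\wedge^2V_1^*\otimes\Hom(M_0,M_2)$, then $\xi_0=\xi\otimes1$ and $\xi_2=\xi\otimes1$ for some $\xi\in T_1$.

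(E2) If $eg_0=g_2e$, then $g_0$ and $g_2$ are the same scalar.

By (3), both hold for $e=x$. By (2), we may lift $D$ to $\tilde D\in H^0(L^2)^*\otimes\Hom(M_0,M_2)$. The lift lies in $X_1\otimes\Hom(M_0,M_2)$, because $V_1$ acts on $M$ by zero. Take $e=\tilde D+cx$ with $c\in\C$ general. It satisfies (E1) and (E2), and we let $E$ be the extension with class $e$.

The coboundary $V\otimes M_0\to H^1(L')\otimes M_2=V^*\otimes M_2$ is the restriction of $e$ to $\Sym^2V$, which is $D$. So there are exact sequences
$$0\to V'\otimes M_2\to H^0(E)\to A\to0,$$
$$0\to V'\otimes M_0^*\to H^0(K\otimes E^*)\to B\to0.$$
Since $A\supset V_1\otimes M_0$, condition (5) shows that $E$ is globally generated.

We have $\Hom(L',L)=0$, since $\deg L'>\deg L$. We also have $\Hom(L,L')=0$, since a nonzero $u\in H^0(L'L^{-1})$ would give elements $s\otimes tu-t\otimes su$ in the kernel of the Petri map. Together with (E2), this shows that $E$ is simple.

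{\bf Step 2:} The family of extensions.

By (1), the line bundles near $L$ with $a$ sections form a smooth germ with tangent space $T$. Since $H^0(L'L^{-1})=0$, the extension spaces $H^1(L'L^{-1})\otimes\Hom(M_0,M_2)$ form a vector bundle over this germ. Let $P$ be its total space near $(L,e)$. The universal extension gives a map $\iota:P\to U$. After trivializing the bundle of spaces $H^0(L)$, the coboundary gives a map $P\to\cal S$, which is smooth by (2).

The cohomology of the universal extension is computed by a complex
$$(V'\otimes M_2)\oplus(V\otimes M_0)\to(V'^*\otimes M_0)\oplus(V^*\otimes M_2)$$
whose only nonzero component is the coboundary. Cancelling its invertible block leaves a minimal complex whose only nonzero component is $\Theta:A\to B^*$. The pullback $\iota^*\Delta$ is also a minimal complex computing the same cohomology. So the two differ by changes of basis which are the identity modulo $\fm$. This has two consequences.

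First, $\Sigma=\iota^{-1}{\cal B}(E)$ is the inverse image of $\Sigma_0$. By Proposition 1.2(a), it has the type of the Hilbert scheme at $Z$.

Second, writing $\fs$ now for the ideal of $\Sigma$, we have $f_\kappa\circ\iota\equiv\Theta_{\bar\kappa}$ modulo $\fm\fs$, where $\bar\kappa$ is the image of $\kappa$ in $A\otimes B$. By Proposition 1.2(b),
$$(*)\qquad\kappa\ \mbox{is redundant whenever}\ \bar\kappa\in\wedge^2V_1\otimes M_0\otimes M_2^*.$$
This includes the case $\bar\kappa=0$. By Lemma 2.2, the theorem follows from:

\noindent{\bf Claim:} If $\zeta\in H^1(\End\,E)$ is killed by $df_\kappa$ for all the $\kappa$ in $(*)$, then $\zeta$ is in the image of $d\iota$.

{\bf Proof:} Split $E$ smoothly as $(L'\otimes M_2)\oplus(L\otimes M_0)$, and represent $e$ and $\zeta$ by $(0,1)$-forms:
$$\db_E=\begin{pmatrix}\db&e\\0&\db\end{pmatrix},\qquad
\zeta=\begin{pmatrix}-\xi_2&\eta\\ \omega&\xi_0\end{pmatrix}.$$
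Up to a nonzero constant, $df_{\sigma\otimes\tau}(\zeta)=\int_C\tau(\zeta\sigma)$. We use three kinds of $\kappa$.

(i) Take $\sigma\in V'\otimes M_2$ and $\tau\in V'\otimes M_0^*$. We find that the class of $\omega$ in $H^0(L'^2)^*\otimes\Hom(M_2,M_0)$ annihilates $V'\cdot V'$. By (4) this class is zero. Changing $\zeta$ by a coboundary, we may assume $\omega=0$.

(ii) Take $\sigma$ arbitrary and $\tau\in V'\otimes M_0^*$. We find that the class of $\xi_0$ in $H^1(\cO_C)\otimes\End\,M_0$ annihilates the image of $A\otimes(V'\otimes M_0^*)$. In particular it lies in $T_1\otimes\End\,M_0$. Taking $\sigma\in V'\otimes M_2$ and $\tau$ arbitrary shows in the same way that the class of $\xi_2$ lies in $T_1\otimes\End\,M_2$.

(iii) For $s\in V_1$ the form $es$ is exact. Choose a smooth section $h_s$ of $L'\otimes\Hom(M_0,M_2)$ with $\db h_s=-es$. For $m\in M_0$ and $m'\in M_2^*$, the column and row vectors
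$$\sigma_s=(h_sm,\ sm),\qquad\tau_s=(sm',\ -m'h_s)$$
are holomorphic sections of $E$ and $K\otimes E^*$. They lift $s\otimes m\in A$ and $s\otimes m'\in B$. So $\kappa=\sigma_s\otimes\tau_t-\sigma_t\otimes\tau_s$ is one of the elements in $(*)$. When we pair it with $\zeta$, the terms in $\eta$ cancel, leaving
$$0=\int_Cm'\big((th_s-sh_t)\xi_0-\xi_2(th_s-sh_t)\big)m.$$

To interpret this, take a single $\xi\in T_1$ and a single $x\in X_1$, and write $\db\dot s=-\xi s$ and $\db h_s=-xs$. Two integrations by parts give
$$\int_C\xi\,(th_s-sh_t)=-\int_Cx\,(s\dot t-t\dot s).$$
So the equations above, for all $s,t,m,m'$, say exactly that $\Psi(e\xi_0-\xi_2e)=0$. By (E1), the classes of $\xi_0$ and $\xi_2$ are both $\xi\otimes1$ for some $\xi\in T_1$.

In fact $\xi\in T$. For independent $s,t\in V_0$ and nonzero $u\in H^0(F(n-1))$, the element $s\otimes tu-t\otimes su$ lies in $A$. Then (ii) shows that $\xi$ annihilates $s\cdot V'$. So it annihilates $V_0\cdot V'$ as well as $V_1\cdot V'$.

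Now subtract from $\zeta$ the image of a tangent vector to $P$ lying over $\xi$. Up to a coboundary, what remains has only an upper right entry. It is therefore the image of a vector tangent to the space of extension classes. This proves the claim and the theorem.

\bigskip

\noindent{\bf 3. The General Curve.}
It remains to produce good triples. Let $g\ge10^6$, and put
$$a=\lceil(35g)^{1/3}\rceil,\qquad b=\lfloor g/a\rfloor,\qquad\rho=g-ab<a.$$
Then $a\ge328$ and $(a^2-3a)/35-1<b\le a^2/35$. It follows that
$$(**)\qquad b\ge9a,\qquad15b+3\rho\le\binom{a-5}2,\qquad25(b-\rho)\ge\binom{a-1}2.$$

\noindent{\bf Proposition 3.1:} There is a nodal curve $C_0$ of arithmetic genus $g$, with a line bundle $L$ and a subspace $V_1\subset H^0(L)$ of codimension five, such that $h^0(L)=a$, $h^1(L)=b$, $H^1(L^2)=0$, and conditions (1), (2), (3) hold.

{\bf Proof:} We build the curve from rational components, and then compute.

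{\bf Step 1:} The curve.

Start with $R_0={\bf P}^1$ and $L|_{R_0}=\cO(a-1)$. Let $V$ be the space of polynomials of degree less than $a$ in the coordinate $z$. Choose disjoint sets $\Gamma_1,\dots,\Gamma_b\subset\C$ with $|\Gamma_j|=a+1+\delta_j$, where $\delta_j=1$ for $\rho$ values of $j$ and $\delta_j=0$ for the others. Let $\Pi_j$ be the monic polynomial with roots $\Gamma_j$. For $\gamma\in\Gamma_j$ and $f\in V$, put $p_\gamma(f)=f(\gamma)/\Pi_j'(\gamma)$. The residue theorem gives
$$\sum_{\gamma\in\Gamma_j}p_\gamma=0.$$

In each $\Gamma_j$ single out $40$ disjoint pairs. For each pair $\{u,w\}$, attach a rational curve $\ell$, which we call a {\it line}, by gluing $[1:0]$ to $u$ and $[0:1]$ to $w$. Give it the bundle $\cO(1)$, glued so that $f$ extends as the linear form $p_u(f)\lambda+p_w(f)\mu$.

For each $j$, attach one more rational curve $R_j$. It meets each of the $40$ lines at $[1:1]$, and it meets $R_0$ at the remaining points of $\Gamma_j$. Give it the bundle of differentials with simple poles at these nodes. Glue so that $f$ extends as the differential with residues $p_u(f)+p_w(f)$ at the lines and $p_\gamma(f)$ at the remaining points. These residues sum to zero, so every $f$ extends uniquely, and $H^0(L)=V$.

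We call the union of $R_j$ and its lines the $j$th {\it block}. It adds $|\Gamma_j|-1$ to the genus and $|\Gamma_j|-2$ to the degree. So the genus is $ab+\rho=g$, and $\chi(L)=a-b$. To see that $H^1(L^2)=0$, attach first the lines and then the $R_j$. On each new component, $L^2$ twisted down by the points of attachment has degree at least $-1$.

{\bf Step 2:} Deformations of $L$.

First-order deformations of $L$ are obtained by replacing each $p_\gamma$ by $(1+\epsilon\theta_\gamma)p_\gamma$ in the gluing. Thus $H^1(\cO_{C_0})=\bigoplus_j\C^{\Gamma_j}/\C$. A section $f$ extends if and only if $\sum_{\Gamma_j}\theta_\gamma p_\gamma(f)=0$ for every $j$. For each $j$ the $p_\gamma$ span $V^*$. So the $j$th block contributes $\delta_j$ to $\dim T$ and $5+\delta_j$ to $\dim T_1$. In particular $\dim T=\rho=g-ab$, which is (1).

Choose $200$ distinct points $y_{\nu i}\in\C$, for $1\le\nu\le5$ and $1\le i\le40$; the sets $\Gamma_j$ will avoid them. Let $V_1$ be the common kernel of the five independent functionals $o_\nu(f)=\sum_if(y_{\nu i})$. By Lagrange interpolation, the vector
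$$\theta^\nu_\gamma=\sum_i\frac{\Pi_j(y_{\nu i})}{y_{\nu i}-\gamma}\qquad(\gamma\in\Gamma_j)$$
satisfies $\sum\theta^\nu_\gamma p_\gamma=o_\nu$. If $\delta_j=1$, then $\theta^0_\gamma=\gamma$ satisfies $\sum\theta_\gamma^0p_\gamma=0$. These $5+\delta_j$ vectors are a basis for the part of $T_1$ belonging to the $j$th block.

For the line $\ell$ with pair $\{u,w\}$, put $\theta(\ell)=(\theta_w-\theta_u)/(w-u)$. On the lines of the $j$th block,
$$\theta^0(\ell)=1,\qquad\theta^\nu(\ell)=\sum_i\frac{\Pi_j(y_{\nu i})}{(y_{\nu i}-u)(y_{\nu i}-w)}\quad(1\le\nu\le5).$$

From now on the pairs are general and fixed. Then for each $j$ and $\nu$, the $40\times40$ matrix with entries $1/((y_{\nu i}-u)(y_{\nu i}-w))$ is invertible. The unpaired points of $\Gamma_j$ are the roots of a monic factor $q_j$ of $\Pi_j$, of degree at least $a-79\ge200$. By varying $q_j$ we can prescribe all $200$ values $\Pi_j(y_{\nu i})$. Consequently:

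\noindent{\it As $q_j$ ranges over the monic polynomials of its degree, the numbers $\theta^\nu(\ell)$, for $1\le\nu\le5$ and $\ell$ in the $j$th block, take arbitrary values.}

{\bf Step 3:} The functionals $x_i$.

In the $j$th block choose $3(5+\delta_j)$ {\it active} lines. Label them $\ell_{\nu i}$, where $i=1,2,3$ and $\nu$ runs over the indices of the basis vectors $\theta^\nu$ of the block. In each block with $\delta_j=0$, call the other $25$ lines {\it passive}. In all there are $15b+3\rho$ active lines and $25(b-\rho)$ passive lines.

For the line $\ell$ with pair $\{u,w\}$, define functionals on $\Sym^2V$ and on $\wedge^2V_1$ by
$$\ell^+(fh)=f(u)h(w)+f(w)h(u),\qquad\ell^-(f\wedge h)=f(u)h(w)-f(w)h(u).$$
As $(u,w)$ varies, these span the two dual spaces. Let $I_2$ be the kernel of $\Sym^2V\to H^0(R_0,L^2)$. It has dimension $\binom{a-1}2$. Since the pairs are general, $(**)$ shows that:

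(A) The $\ell^-$ of the active lines are linearly independent.

(P) The $\ell^+$ of the passive lines span $I_2^*$.

For a section of $L^2$, let $c_\ell$ be $\Pi_j'(u)\Pi_j'(w)$ times its coefficient of $\lambda\mu$ on $\ell$. On $\Sym^2V$ we have $c_\ell=\ell^+$. Thus (P) gives (2). It also lets us choose elements of $X$ of the form
$$x_i=\sum_{\rm blocks}\ \sum_\nu c_{\ell_{\nu i}}+\sum_{\ell\ {\rm passive}}k_{i\ell}\,c_\ell+x_i',$$
with $k_{i\ell}\in\C$ and $x_i'\in H^0(R_0,L^2)^*$. The numbers $k_{i\ell}$ do not depend on the $q_j$.

{\bf Step 4:} The pairing $\Psi$.

For $\theta\in T_1$ and $f\in V_1$, we may take $\dot f$ to be zero on $R_0$ and equal to $\theta_up_u(f)\lambda+\theta_wp_w(f)\mu$ on $\ell$. Then $f\dot h-h\dot f$ vanishes on $R_0$, and
$$c_\ell(f\dot h-h\dot f)=(w-u)\,\theta(\ell)\,\ell^-(f\wedge h).$$

Condition (3) asks that the vectors $\Psi(\theta^\nu\otimes x_i)$, taken over all blocks and all $\nu$ and $i$, be independent. By the last formula, these vectors are given by polynomials in the coefficients of the $q_j$. So it is enough to check independence for one value of the $q_j$, even a degenerate one. A general choice then has the same property, and has distinct roots avoiding all the other points.

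By Step 2 we may arrange that, for $1\le\nu\le5$, the number $\theta^\nu(\ell)$ is $1$ on $\ell_{\nu1},\ell_{\nu2},\ell_{\nu3}$ and $0$ on the other lines of the block. Then $\Psi(\theta^\nu\otimes x_i)$ is a nonzero multiple of $\ell_{\nu i}^-$. A block with $\delta_j=1$ has no passive lines. In such a block, $\Psi(\theta^0\otimes x_i)$ is a combination of $\ell^-_{0i},\dots,\ell^-_{5i}$ in which $\ell_{0i}^-$ occurs. The independence now follows from (A).

\noindent{\bf Corollary 3.2:} A general curve of genus $g\ge10^6$ belongs to a good triple, with $a$ and $b$ as above.

{\bf Proof:} Consider the relative Picard scheme over a versal deformation of $C_0$. Near $L$, the locus where $h^0=a$ is defined by $ab$ equations. By (1) their differentials are independent along the fiber, so this locus is smooth over the base of the deformation. On it, the spaces $H^0(L)$, $H^1(L)$ and $H^0(L^2)$ form vector bundles. Conditions (1) and (2) are open. Extending $V_1$ to a subbundle, we see that $T_1$ and $X$ also form vector bundles, and that $\Psi$ is a map of vector bundles on $T_1\otimes X$. So (1), (2), (3) hold for some $L$ and $V_1$ on a general smooth curve.

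We now use two known facts. First, when the Brill--Noether number is nonnegative, the space of linear series of given degree and dimension on Petri general curves of genus $g$ is irreducible (\cite{G}, \cite{FL}, \cite{EH}; see \cite[\S2]{JP}). Second, a general special linear series of projective dimension at least three on a general curve is complete and very ample, and the multiplication map on its symmetric square has maximal rank \cite[Theorem 1.1]{JP}.

These apply to both $L$ and $L'$, whose Brill--Noether number is $\rho$. By irreducibility, a general triple $(C,L,V_1)$ satisfies (1), (2), (3) and (5), and $\Sym^2V'\to H^0(L'^2)$ has maximal rank. Since $b\ge9a$,
$$\binom{b+1}2>4g>g-1+2(b-a)=h^0(L'^2),$$
so this map is surjective. That is (4).

\bigskip

\noindent{\bf 4. Schubert Calculus in Low Degree.}
We can now assemble the results. Note that the open set of curves in Corollary 3.2 does not depend on the singularity.

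\noindent{\bf Theorem 4.1:} Let $C$ be a general curve of genus $g\ge10^6$. For every singularity defined over ${\bf Q}$ there are integers $r,k,d$ such that its type occurs

(a) on the Brill--Noether scheme of simple bundles on $C$ of rank $r$ and degree $d$ with at least $k$ sections, at a bundle with exactly $k$ sections;

(b) on $Mor_d(C,G(r,k))$, and hence on the quot scheme which compactifies it.

{\bf Proof:} Theorem 1.1, Corollary 3.2 and Theorem 2.1 give a simple, globally generated bundle $E$ for which ${\cal B}(E)$ has the required type. Let $r$, $d$ and $k$ be its rank, its degree and $h^0(E)$. This proves (a).

A basis of $H^0(E)$ defines a map $f:C\to G(r,k)$. A deformation of $f$ is a deformation of $E$ together with extensions of the $k$ basis sections. The extensions exist exactly when $\Delta$ vanishes. Since the only automorphisms of $E$ are scalars, the germ of $Mor_d(C,G)$ at $f$ is the product of ${\cal B}(E)$ with the germ of the orbit $PGL_k\cdot f\cong PGL_k$. This proves (b), because $Mor_d(C,G)$ is open in the quot scheme.

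Taking the singularity ${\rm Spec}\,{\bf Q}[\epsilon]/(\epsilon^n)$, we get:

\noindent{\bf Corollary 4.2:} On such a curve, the schemes in (a) and (b) have irreducible components of every multiplicity $n\ge1$.

For a point $p\in C$ and a subvariety $Y\subset G$, let $W_d(p,Y)\subset Mor_d(C,G)$ be the subscheme of maps with $f(p)\in Y$, as in \cite{B}. The next theorem should be compared with \cite[Corollary 1.3]{B}.

\noindent{\bf Theorem 4.3:} In Theorem 4.1 we may take $N=kd-r(k-r)(g-1)$ to be positive, and arrange the following. For general points $p_1,\dots,p_N\in C$ and general Schubert divisors $Y_1,\dots,Y_N\subset G$, the given type occurs on
$$W_d(p_1,Y_1)\cap\dots\cap W_d(p_N,Y_N).$$

{\bf Proof:} For the bundle $E$ above,
$$N=k\chi(E)+r^2(g-1)=k^2-k\,h^1(E)+r^2(g-1).$$
Since $\chi(E)=(b-a)(m_2-m_0)>0$, we have $N>0$. Also $k\ge bm_2$ and $h^1(E)\ge bm_0$, while $b^2>5g$ and $r^2=(m_0+m_2)^2<5m_0m_2$. Hence $N\le k^2-1$, which is the dimension of the orbit $O=PGL_k\cdot f$.

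We cut $O$ by $N$ conditions, one at a time. Let $O'\subset O$ be a smooth, locally closed subvariety of positive dimension. For general $p$, evaluation at $p$ is not constant on $O'$. Schubert divisors are ample, so by Kleiman's theorem \cite{K} a general one, $Y$, meets the image. Moreover $W_d(p,Y)$ cuts $O'$ transversally along a nonempty smooth open set. After $N$ steps we have a point $f'\in O$ at which the $N$ local equations have independent differentials along $O$. The existence of such a point is an open condition on the $p_i$ and $Y_i$.

The germ of $Mor_d(C,G)$ at $f'$ is ${\cal B}(E)\times(O,f')$. The $N$ equations therefore cut out a scheme which is smooth over ${\cal B}(E)$.

\noindent{\bf Warning:} The bundles of Theorem 2.1 are unstable, because $\deg L'>\deg L$. This choice is what makes condition (4) available. When $b<a<2b$ the slopes are in the right order for stability, and the dimension count still allows condition (2). But (4) then fails, and part (i) of the Claim in \S2 would need a different argument, which we do not have. We expect nonetheless:

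\noindent{\bf Conjecture:} On a general curve of sufficiently large genus, every singularity defined over ${\bf Q}$ occurs on a Brill--Noether scheme of stable bundles.

\end{document}
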